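# Tetracriticality, emergent XY symmetry and tricriticality of spin and charge density wave transitions of two-component lattice Bose gases in optical cavities at finite hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-temperature multicritical behavior of the spin density wave (SDW) and charge density wave (CDW) orders of a two-component lattice Bose gas in a cavity, including hopping and interspecies repulsion. Without interspecies repulsion, we locate the SDW–CDW boundary exactly at every hopping and temperature. With it, at low temperature and weak hopping, the filling decides whether the two orders meet at a bicritical or a tetracritical point. The two cases are separated by a point with emergent XY symmetry near filling 1/3 per component. At unit filling, the end lines of the first-order transitions persist at weak hopping and are tricritical, with exponent 1/4 instead of the five-dimensional Ising value 1/2. We also derive the limiting critical distributions of the order parameters.

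---

When two orders compete, they can exclude each other, coexist, or merge into one order parameter of higher symmetry. Quantum gases in cavities allow these alternatives to be studied with infinite-range interactions. Both lattice CDW order and competing spin and density orders have been observed [1,2]. Tetracriticality and an enlarged U(1) symmetry are known for condensates coupled to two cavities [3,4].

For two-component lattice bosons in a single cavity, He and Yi [5] computed the thermal phase diagram at zero hopping, unit filling and negligible interspecies interaction. They found a bicritical line, and two critical lines at 0.395 times the on-site energy. From fitted exponents and a Landau theory, they assigned this regime to the five-dimensional (5D) Ising class, as they had for one component [6]. Later Gutzwiller studies added hopping and interspecies repulsion at zero temperature [7,8], and Ref. [8] found ground states carrying both orders. Thermal effects with hopping have been studied numerically for one component [9]. To our knowledge, the thermal multicriticality of the two-component gas has not been determined outside the setting of Ref. [5].

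Here we prove the following. (i) Without interspecies interaction, SDW and CDW order exclude each other at any hopping, and their boundary is the line of equal cavity couplings. (ii) With interspecies repulsion, bicritical, XY and tetracritical points all occur. We classify them by filling at low temperature and weak hopping, both at fixed chemical potential and at fixed atom numbers. (iii) The critical lines of Ref. [5] survive weak hopping and are tricritical. Its bicritical line is absent at every temperature when all contact interactions are equal. (iv) The critical distributions of the order parameters distinguish these cases, which the exponent 1/2 does not. Proofs are given in the Supplemental Material.

***System and model beyond the deep Mott-insulator limit.***—Consider a periodic square lattice of even side with $L$ sites. Let $\eta_i=\pm1$ on the even and odd sublattices. We set $k_B=1$, take $U_{++}=U_{--}$ as the energy unit, and write $V=U_{+-}\ge0$. The Hamiltonian is

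$$H=H_0-\frac{U_DM_D^2+U_SM_S^2}{L},\qquad H_0=K+\sum_iE(n_i),\tag{1}$$

$$K=-t\sum_{\langle ij\rangle,\sigma}(b_{i\sigma}^\dagger b_{j\sigma}+\mathrm{H.c.}),\qquad E(n)=\tfrac12\sum_\sigma n_\sigma(n_\sigma-1)+Vn_+n_--\mu N .$$

Here $t\ge0$ and $U_D,U_S>0$. The density and spin of a site are $N=n_++n_-$ and $S=n_+-n_-$, and $M=(M_D,M_S)=\sum_i\eta_i(N_i,S_i)$. The CDW and SDW order parameters are $(\phi,\chi)=M/L$. The total atom number is $\mathcal N$.

Infinite-range forces make ensembles inequivalent [10], so we treat two.

- In the **grand canonical** ensemble, used in Ref. [5], we assume the stability condition $g=\max(U_D,U_S)<1/2$. The filling $\rho$ per component is that of the homogeneous gas $H_0$. We hold $\mu$ fixed when $U_D$ and $U_S$ vary.
- In the **canonical** ensemble, each component has exactly $\lfloor\rho L\rfloor$ atoms.

***Finite-temperature phase diagram and multicriticality at finite hopping.***—Let $\beta=1/T$, $Z_0=\mathrm{tr}\,e^{-\beta H_0}$ and $y=(a,b)=2\beta(U_D\phi,U_S\chi)$. Define

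$$\psi_L(y)=\frac1L\ln\frac{\mathrm{tr}\,e^{-\beta H_0+y\cdot M}}{Z_0},\qquad \Omega_L(y)=\frac{a^2}{4\beta U_D}+\frac{b^2}{4\beta U_S}-\psi_L(y).\tag{2}$$

These involve only the free energy of a short-range model. We write $\psi$ and $\Omega$ for their thermodynamic limits. At $t=0$, the partition function $Z$ equals

$$Z_{\rm st}=Z_0\frac{\beta L}{\pi}\sqrt{U_DU_S}\iint d\phi\,d\chi\;e^{-L\Omega_L}.$$

For $t>0$ this identity fails, because $K$ and $M$ do not commute. Such static formulas are known to give the correct free energy per site [11,12]. Critical fluctuations require an error that stays bounded as $L$ grows.

**Theorem 1.** *In either ensemble, for all $t\ge0$ and $T>0$,*

$$0\le\ln(Z/Z_{\rm st})\le2\beta^2t\,(U_D+U_S)\langle\mathcal N\rangle/L,\tag{3}$$

*and the order parameters concentrate on the minimizers of $\Omega$. If $V=0$, then $\chi\to0$ for $U_D>U_S$ and $\phi\to0$ for $U_S>U_D$. The minimizing values of the remaining order parameter are twice those of the one-component gas with cavity coupling $2g$.*

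At $V=0$, the ordered region is therefore divided by a first-order SDW–CDW boundary exactly at $U_D=U_S$. This includes the superfluid regime.

For small $\beta t$, the function $\psi$ is analytic near zero:

$$\psi=\tfrac12(C_Da^2+C_Sb^2)-\tfrac1{24}(u_\phi a^4+2u_{\phi\chi}a^2b^2+u_\chi b^4)+O(|y|^6).\tag{4}$$

Both quadratic terms of $\Omega$ vanish at $P^*=(U_D^*,U_S^*)=(T/2C_D,\;T/2C_S)$. Put

$$\lambda=u_{\phi\chi}/\sqrt{u_\phi u_\chi}.$$

We call $P^*$ *regular* if $u_\phi,u_\chi>0$, $\lambda>-1$, and $y=0$ is the only global minimizer of $\Omega$ there. By the usual Landau criterion [13,5], a regular point is bicritical if $\lambda>1$. It is tetracritical, with an adjacent phase carrying both orders, if $|\lambda|<1$. We call it an XY point if $\lambda=1$.

Let $\delta$ be the distance from $\rho$ to the nearest integer, and set

$$\delta_1=\frac{3-\sqrt3}{6}\approx0.211,\qquad\delta_2=\frac{3+\sqrt3}{12}\approx0.394 .$$

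**Theorem 2.** *Fix $0<V<1$; for $\rho<1/2$, any $V>0$ is allowed. Let $\rho$ range over a compact interval on which $\delta\ne0,\frac12$ and, in the grand canonical case, $\delta\neq\delta_1,\delta_2$. There is $\varepsilon>0$ such that the following holds for $T<\varepsilon$ and $0\le t<\varepsilon T$.*

| Nature of $P^*$ | Grand canonical | Canonical |
|---|---|---|
| regular, bicritical | $\delta_{XY}<\delta<\delta_2$ | $\delta<\delta_{XY}$ |
| regular, XY | $\delta=\delta_{XY}$ | $\delta=\delta_{XY}$ |
| regular, tetracritical | $\delta_1<\delta<\delta_{XY}$ | $\delta>\delta_{XY}$ |
| pre-empted ($y=0$ is not a minimum) | $\delta<\delta_1$ or $\delta>\delta_2$ | never |

*The threshold $\delta_{XY}$ may depend on the parameters and the ensemble, and tends to $1/3$ as $T,\,t/T\to0$. With $\nu=2\delta$, the limits of $\lambda$ are*

$$\lambda_{\rm gc}=\frac{3(2\nu-1)\sqrt{1-\nu}}{\sqrt{[6\nu(1-\nu)-1](3\nu-1)}},\qquad\lambda_{\rm c}=\frac{3}{\sqrt{1+\nu^3/(1-\nu)^3}}.\tag{5}$$

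Thus arbitrarily weak repulsion produces, at low temperature, the coexistence phase that Theorem 1 forbids at $V=0$. The function $\lambda_{\rm gc}$ takes every value in $(-1,\infty)$. Up to rescaling, this one model therefore realizes every stable quartic theory with double $\mathbb Z_2$ symmetry. For $\rho<1/2$ the theorem covers $V=1$, the value relevant to $^{87}$Rb [7,8].

At $\delta=1/3$, three local states are equally likely. The enlarged symmetry then arises as in the three-state Potts antiferromagnet [14]. Hopping and excited states destroy the permutation symmetry of these states, but they only shift the XY point.

We now return to the filling of Ref. [5].

**Theorem 3.** *Consider the grand canonical ensemble.*

*(a) Let $\rho=1$, with $V$ and $t$ sufficiently small. There is $T_S\in(0.39,0.40)$ at which $u_\chi$ changes sign. For every $U_D\le1/4$, the homogeneous–SDW transition is first order just below $T_S$, and continuous at and just above $T_S$. The same holds with spin and density exchanged, at some $T_D\in(0.39,0.40)$. For $T$ near $-1/\ln0.081\approx0.398$, the point $P^*$ is regular and bicritical, with $\lambda\to3$ as $V,t\to0$.*

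*(b) Let $V=1$, $t=0$, and let $2\rho$ be a positive integer. Then $u_{\phi\chi}<0$ at every $T>0$, and there is no bicritical point. On compact temperature intervals, this remains true for $(V,t)$ close to $(1,0)$.*

***Critical scaling and universality classes of the SDW and CDW transitions.***—The next result concerns equal-time measurements of $(\phi,\chi)$ in the quantum Gibbs state. It extends limit laws of the Ellis–Newman type [15] to the gas with hopping.

**Theorem 4.** *(a) At each regular point of Theorems 2 and 3, the vector*

$$x=(L/24)^{1/4}\left(u_\phi^{1/4}\phi/C_D,\;u_\chi^{1/4}\chi/C_S\right)$$

*converges in distribution to the law with density proportional to*

$$\exp\left(-x_1^4-2\lambda x_1^2x_2^2-x_2^4\right).\tag{6}$$

*If $\lambda\ne1$, the order parameter exponent on the nearby continuous boundaries is $1/2$.*

*(b) In Theorem 3(a), let $T=T_S$. As $U_S\downarrow U_S^*$, one has $|\chi|\propto(U_S-U_S^*)^{1/4}$, and the singular free energy is proportional to $(U_S-U_S^*)^{3/2}$. At $U_S^*$, the variable $L^{1/6}\chi$ has a limiting density proportional to $e^{-cx^6}$ with $c>0$. The same holds for $\phi$ at $T_D$.*

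By Eq. (6), the polar angle $\alpha$ of $x$ has density proportional to $[1+\frac12(\lambda-1)\sin^22\alpha]^{-1/2}$. For $\lambda=3$, the law factorizes into two mean-field Ising laws, one for each component. For $\lambda=1$, the angle is uniform, and Eq. (6) is the zero-mode law of the XY model above four dimensions [16]. In the terminology of Ref. [5], this is the 5D XY class.

Part (b) places the critical lines of Ref. [5] in the mean-field tricritical class. Along the first-order boundary, the jump of $\chi$ is proportional to $|u_\chi|^{1/2}$. This agrees with the exponent fitted in Refs. [5,6], so that exponent cannot identify the class. Our exponents refer to fixed $\mu$. Retuning $\mu$ inside the ordered phase can renormalize them [17].

***Conclusions.***—Filling and interspecies repulsion select among bicritical, XY and tetracritical behavior, and the first-order lines at unit filling end tricritically. All of these survive weak hopping. Since the two orders couple to orthogonal cavity quadratures [7], the angular distribution above is a natural observable.

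Theorem 1 holds at any hopping. Theorems 2–4 require $t/T$ below a threshold that we have not evaluated. Whether an XY point also occurs at unit filling for intermediate $V$ remains open.

---

# Supplemental Material

Write $\theta=\beta t$ and $m(n)=(N,S)$. Let $\tilde p(n)\propto e^{-\beta E(n)}$ be the single-site Gibbs distribution. Constants do not depend on $L$.

## A. Partition function after the static Hubbard–Stratonovich transformation

**Stability.** Cauchy–Schwarz on each sublattice gives $M_D^2+M_S^2\le L\sum_{i\sigma}n_{i\sigma}^2$. Also $K\ge-4t\mathcal N$. Hence

$$H\ge\sum_{i\sigma}\left[(\tfrac12-g)n_{i\sigma}^2-(\tfrac12+\mu+4t)n_{i\sigma}\right].$$

In the grand canonical ensemble $Z\ge1$, so $\langle\mathcal N\rangle\le\ln\langle e^{\mathcal N}\rangle=O(L)$.

Expanding in $K$ writes each trace as a positive measure on closed paths of occupation numbers, with time $\tau\in[0,\beta]$. Let $\bar M$ be the time average of $M(\tau)$, and let $\mathbf N=(\mathcal N_+,\mathcal N_-)$ be the atom numbers. Let $\mathbb E_{\rm gc}$ denote the grand canonical path average for $H_0$. Using $K\ge-4t\mathcal N$ in the numerator, and keeping only constant paths in the denominator, gives

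$$\frac1L\ln\mathbb E_{\rm gc}\,e^{y\cdot\bar M+\zeta\cdot\mathbf N}\le\frac12\sum_{\eta=\pm1}\ln\sum_n\tilde p(n)e^{\eta y\cdot m+\zeta\cdot n+4\theta N}.\tag{S1}$$

Suppose $\sum_n\tilde p(n)e^{\gamma|n|^2}<\infty$. Note that $y\cdot m=(a+b)n_++(a-b)n_-$ and $hn_\sigma\le\gamma n_\sigma^2+\max(h,0)^2/4\gamma$. It follows that

$$0\le\psi_L(y)\le|y|^2/4\gamma+\mathrm{const}\,(1+|y|).\tag{S2}$$

Any $\gamma\in(\beta g,\beta/2)$ then shows that $\Omega_L$ grows quadratically, uniformly in $L$. In the canonical ensemble this is immediate from $\psi_L\le2\rho(|a|+|b|)$.

**Proof of Theorem 1.** We use a double commutator to bound fluctuations in imaginary time, as in Ref. [18]. Let $H'$ be $K$ plus any of the diagonal energies used here, and let $M_*$ be $M_D$ or $M_S$. A hop changes $M_*$ by $\pm2$, so $[M_*,[H',M_*]]=-4K$. The spectral representation and $1-e^{-x}\le x$ give

$$\mathbb E[M_*(\tau)-M_*(0)]^2=\frac2{Z'}\sum_{k,l}|(M_*)_{kl}|^2e^{-\beta E_k}\left(1-e^{-\tau(E_l-E_k)}\right)\le16t\langle\mathcal N\rangle\tau.\tag{S3}$$

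By periodicity, $\tau$ on the right can be replaced by $\min(\tau,\beta-\tau)$.

Put $Q(M)=U_DM_D^2+U_SM_S^2$ and $\xi(\tau)=(M(\tau)-\bar M)/\sqrt L$. The cavity weight of a path is

$$e^{\beta Q(\bar M)/L}\,e^X,\qquad X=\int_0^\beta Q(\xi(\tau))\,d\tau\ge0 .$$

Write the first factor as a Gaussian integral over $y$. This defines a joint probability $\mathbb P$ on $y$ and the path. Omitting $e^X$ defines a second probability $\mathbb P_{\rm st}$, with normalization $Z_{\rm st}$. Under $\mathbb P_{\rm st}$, the variable $y$ has density proportional to $e^{-L\Omega_L}$. Given $y$, the path follows the measure $\mathbb P_y$ of $H_0-y\cdot M/\beta$.

Since $X=(2\beta L)^{-1}\iint Q(M(\tau)-M(\tau'))\,d\tau\,d\tau'$, Eq. (S3) gives

$$\mathbb EX\le2\beta^2t(U_D+U_S)\langle\mathcal N\rangle/L .$$

Jensen's inequality gives $1\ge Z_{\rm st}/Z=\mathbb Ee^{-X}\ge e^{-\mathbb EX}$, which proves Eq. (3).

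For every event $\mathcal A$ and every $R>0$,

$$\mathbb P(\mathcal A)\le\mathbb EX/R+e^R\,\mathbb P_{\rm st}(\mathcal A).$$

By Laplace's method, $y$ concentrates on the minimizers of $\Omega$ under $\mathbb P_{\rm st}$, and hence under $\mathbb P$. Given the path, $(a/2\beta U_D,\,b/2\beta U_S)$ is Gaussian with mean $\bar M/L$ and variance $O(1/L)$. With Eq. (S3), this yields

$$(a/2\beta U_D,\;b/2\beta U_S)-M(0)/L=O(L^{-1/2})\quad\text{in probability}.\tag{S4}$$

The variable $M(0)$ has the Gibbs distribution of the operator $M$, so the concentration claim follows.

For $V=0$, we have $\psi(y)=f(a+b)+f(a-b)$, where $f$ is the even one-component analogue of $\psi$. The one-component potential at coupling $2g$ is $\omega(h)=h^2/8\beta g-f(h)$. If $U_D>U_S$, then

$$\Omega=\omega(a+b)+\omega(a-b)+\frac{b^2}{4\beta}\left(\frac1{U_S}-\frac1{U_D}\right).$$

This is minimal exactly when $b=0$ and $a$ minimizes $\omega$. Then $\phi=a/2\beta g$ is twice the one-component value $a/4\beta g$. The case $U_S>U_D$ is symmetric. ∎

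## B. Stability of the atomic limit against hopping

Let $p$ be a distribution of $(n_+,n_-)$ that is symmetric under exchange of the components. Assume $\sum pe^{\gamma|n|^2}<\infty$ for some $\gamma>0$. Assume also that its support contains a triangle $\{n,n+e_1,n+e_2\}$ or $\{n,n-e_1,n-e_2\}$.

Call a model *$\varepsilon$-close to $p$* if

$$\theta<\varepsilon,\qquad\sum_n|\tilde p-p|e^{\gamma|n|^2}<\varepsilon,\qquad|\rho-\langle n_+\rangle_p|<\varepsilon .$$

In the canonical ensemble, $\mu$ may be chosen freely for this purpose. Define

$$\psi^0(y)=\frac12\sum_{\eta=\pm1}\ln\sum_np(n)\,e^{\eta y\cdot m+\zeta\cdot(n-\langle n\rangle_p)},$$

with $\zeta=0$ in the grand canonical case and the infimum over $\zeta\in\mathbb R^2$ in the canonical case. Let $C_D^0,C_S^0$ be the variances of $N,S$ under $p$.

**Lemma 1.** *For small $\varepsilon$, the following hold on a fixed neighborhood of $y=0$.*

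1. *$\psi$ is analytic in $y$, $\beta$ and $\rho$. As $\varepsilon\to0$, it converges to $\psi^0$ with its derivatives in $y$ and $\rho$. Here the filling of $p$ is varied by an exponential tilt in $N$.*
2. *$L(\psi_L-\psi)$ is bounded for real $y$, and tends to zero along every real sequence $y_L\to0$.*
3. *Under $\mathbb P_{y_L}$, the finite-dimensional distributions of $\xi$ converge to a limit independent of that sequence.*

*Proof.* We use a hopping expansion of the type developed in Ref. [19]. Let

$$J=y\cdot\bar M+\zeta\cdot\mathbf N+\sum_js_j\cdot(M(\tau_j)-\bar M),\qquad F_L=L^{-1}\ln\mathbb E_{\rm gc}e^J,$$

with $(y,\zeta,s)$ in a small complex ball. A site without hops contributes $z_i=\sum\tilde p\,e^{\eta_iy\cdot m+\zeta\cdot n}$, and $|z_i|\ge1/2$.

The bonds carrying hops split into connected sets $\Gamma$ with no common sites. The atom number on the sites of $\Gamma$ is conserved, and it bounds their contribution to $|J|$. Each bond of $\Gamma$ carries at least one hop. We can therefore extract $\theta^{|\Gamma|}$ and bound the remainder by the full trace on $\Gamma$ with hopping $1/\beta$. After division by the $z_i$, the weight of $\Gamma$ satisfies

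$$|w(\Gamma)|\le\theta^{|\Gamma|}\Big(2\sum_n\tilde p(n)e^{5N}\Big)^{2|\Gamma|}\le(\mathrm{const}\cdot\theta)^{|\Gamma|}.\tag{S5}$$

Such a bound also holds for slightly complex $\beta$.

We now apply the Kotecký–Preiss theorem [20]. Its hypothesis is that, for every $\Gamma$,

$$\sum_{\Gamma'\text{ touching }\Gamma}|w(\Gamma')|e^{2|\Gamma'|}\le|\Gamma| .$$

It states that the logarithm of the sum over disjoint families is then a convergent sum over clusters. The clusters touching $\Gamma$, weighted by the exponential of their number of bonds, have absolute sum at most $|\Gamma|$.

The number of connected bond sets through a site grows at most exponentially with their size. Hence (S5) gives the hypothesis for small $\theta$. Clusters much smaller than the side of the torus are the same as on $\mathbb Z^2$. Therefore

$$F_L=F+O(e^{-c\sqrt L}),\qquad F=\tfrac12(\ln z_{\rm even}+\ln z_{\rm odd})+O(\theta),$$

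with $F$ analytic. Cauchy's estimates give convergence of derivatives. This includes derivatives in $\beta\mu$, which are shifts of $\zeta$, and hence those in $\rho$.

The term of $F_L$ linear in $s$ vanishes by time-translation invariance. Replacing $s$ by $s/\sqrt L$ shows that $\xi$ has Gaussian limits with covariance $\partial_s^2F$, which is continuous in $y$. This proves the grand canonical case.

For the canonical case, put $\mathbf N_0=\lfloor\rho L\rfloor(1,1)$. Replace $\zeta$ by $\zeta+i\vartheta$, multiply $\mathbb E_{\rm gc}e^J$ by $e^{-(\zeta+i\vartheta)\cdot\mathbf N_0}$, and average over $\vartheta\in[-\pi,\pi]^2$. This projects onto $\mathbf N=\mathbf N_0$. The triangle makes $\partial_\zeta^2F$ positive definite, so $\partial_\zeta F=(\rho,\rho)$ has a small analytic solution $\zeta(y)$ at $s=0$. Take this $\zeta$ and a small fixed $\vartheta_0$.

- For $|\vartheta|\le\vartheta_0$, $\mathrm{Re}\,F$ decreases quadratically in $\vartheta$.
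- For $|\vartheta|>\vartheta_0$, the triangle gives $|z_i(\vartheta)|\le(1-c)z_i(0)$. Bounding the sets $\Gamma$ as in (S5) shows that this region is smaller by a factor $(1-c)^Le^{O(\theta)L}$, which is negligible.

At $s=0$, Gaussian integration gives

$$\frac{1+o(1)}{2\pi L\sqrt{\det\partial_\zeta^2F}}\;e^{LF(y,\zeta(y))-\zeta(y)\cdot\mathbf N_0},$$

uniformly for small real $y$. A source $s/\sqrt L$ multiplies this by $\exp(\frac12s\cdot\partial_s^2F\,s)+o(1)$. Dividing by the value at $y=s=0$ proves the three claims. ∎

To exclude distant minima, we need the global inequality

$$\psi^0(y)<\tfrac12(C_D^0a^2+C_S^0b^2)\qquad\text{for all }y\ne0.\tag{G}$$

**Lemma 2.** *Assume (G) and $2\gamma\min(C_D^0,C_S^0)>1$. For every $r>0$ there are $c,\varepsilon>0$ with the following property. In each $\varepsilon$-close model with $\beta U_D\le1/(2C_D^0)+c$ and $\beta U_S\le1/(2C_S^0)+c$, one has $\Omega_L(y)\ge c|y|^2$ for $|y|\ge r$ and large $L$.*

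*Proof.* Outside a fixed large ball, use (S2) or the canonical linear bound. On the remaining compact annulus, (G) has a positive margin. The right side of (S1) converges uniformly to its value for $p$ at $\theta=0$. This settles the grand canonical case.

In the canonical case, choose for each $y$ a $\zeta$ that realizes the strict inequality in (G). Finitely many choices cover the annulus. The projected trace is bounded by (S1) after multiplication by $e^{-\zeta\cdot\mathbf N_0}$. By the proof of Lemma 1, the normalizing probability of $\mathbf N=\mathbf N_0$ has an exponential rate that vanishes with $\varepsilon$. The margin therefore persists. ∎

Suppose in addition that the quartic form $-\psi^0_4$ is positive for $y\neq0$. By Lemma 1, it dominates the higher terms in a fixed small ball. Lemma 2 controls the exterior of that ball. **Every sufficiently close model then has a regular point $P^*$.**

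## C. Analysis of the effective theory

Sublattice translation and component exchange make $\Omega$ even in both $a$ and $b$. Near zero it is therefore an analytic function of $A=a^2$ and $B=b^2$:

$$\Omega=-\tfrac12(r_\phi A+r_\chi B)+\tfrac1{24}(u_\phi A^2+2u_{\phi\chi}AB+u_\chi B^2)+O((A+B)^3).$$

The cavity couplings enter only through $r_\phi=C_D-T/2U_D$ and $r_\chi=C_S-T/2U_S$. Near a regular point, all minimizers are small. On the two axes, the minima are at $A\simeq6\max(r_\phi,0)/u_\phi$ and $B\simeq6\max(r_\chi,0)/u_\chi$.

If $\lambda>1$, the Hessian in $(A,B)$ has negative determinant, so no minimum has $A,B>0$. The two axis minima exchange stability on a curve $r_\phi/\sqrt{u_\phi}\simeq r_\chi/\sqrt{u_\chi}>0$. This is a first-order line ending at a bicritical point.

If $|\lambda|<1$, the function is strictly convex in $(A,B)$, so the minimizer is unique and continuous. The pure CDW state becomes unstable at $r_\chi\simeq u_{\phi\chi}r_\phi/u_\phi$, and the pure SDW state at $r_\phi\simeq u_{\phi\chi}r_\chi/u_\chi$. Both orders are nonzero in the wedge between these curves. This is a tetracritical point.

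In both cases, the implicit function theorem shows that $A$ or $B$ grows linearly across each continuous boundary. This gives the exponent $1/2$.

## D. Fractional fillings: proof of Theorem 2

Let $k=\lfloor\rho\rfloor$.

- If $\rho=k+\delta$, put $n=(k+i,k+j)$ and $\mu_0=k(1+V)$.
- If $\rho=k+1-\delta$, put $n=(k+1-i,k+1-j)$ and $\mu_0=k+(k+1)V$.

In both cases, at $\mu=\mu_0$,

$$E(n)=\mathrm{const}+\frac{1-V}2\,[i(i-1)+j(j-1)]+\frac V2\,(i+j)(i+j-1).$$

For $0<V<1$, the only minima are $(i,j)=(0,0),(1,0),(0,1)$, and all other excitation energies are at least $c|n|^2$. For $\rho<1/2$ we have $i,j\ge0$, and the same holds for every $V>0$.

Let $T\to0$ with $\beta(\mu-\mu_0)$ fixed appropriately. Then $\tilde p$ converges, for every $\gamma$, to the three-state distribution $p=(1-2\delta,\delta,\delta)$. It remains to compute the quartic form and verify (G).

**Grand canonical ensemble.** In terms of joint cumulants, $u_\phi=-\kappa(N,N,N,N)$, $u_\chi=-\kappa(S,S,S,S)$ and $u_{\phi\chi}=-3\kappa(N,N,S,S)$. With $\nu=2\delta$,

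$$u_\phi=\nu(1-\nu)[6\nu(1-\nu)-1],\qquad u_\chi=\nu(3\nu-1),\qquad u_{\phi\chi}=3\nu(1-\nu)(2\nu-1),$$

$$u_{\phi\chi}^2-u_\phi u_\chi=2\nu^2(1-\nu)(3\nu-2)[1-3(1-\nu)^2].$$

For $\delta_1<\delta<\delta_2$, these give $u_\phi,u_\chi>0$ and $\lambda=\lambda_{\rm gc}>-1$. The only zero of $\lambda-1$ is at $\delta=1/3$, and it is simple. Also $\lambda\to-1$ at $\delta_1$ and $\lambda\to\infty$ at $\delta_2$.

For $\delta>\delta_2$, we have $u_\phi<0$. For $\delta<\delta_1$, the quartic term of $\Omega$ is negative along $a=b$, because $\kappa_4(n_+)=\delta(1-\delta)[1-6\delta(1-\delta)]>0$. In both cases $P^*$ is pre-empted.

Inside the window, all three probabilities exceed $1/5$. For $y\ne0$, let $h=y\cdot m$, and let $\Delta$ be the difference of two independent copies of $h$. Then $\psi^0=\frac12\ln\mathbb Ee^\Delta$. Cauchy–Schwarz gives

$$(h_i-h_j)^2\le(p_i^{-1}+p_j^{-1})\operatorname{Var}h<5\,\mathbb E\Delta^2 .$$

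Thus $\mathbb E\Delta^{2l+2}<(2l+1)\,\mathbb E\Delta^2\,\mathbb E\Delta^{2l}$ for $l\ge2$. For $l=1$, the same inequality is positivity of the quartic form. Every even moment above the second is therefore smaller than that of a Gaussian of the same variance. Summing the exponential series proves (G).

**Canonical ensemble.** Apply the Gibbs variational principle on each sublattice. By convex duality, the infimum over $\zeta$ fixes the mean fillings. The three states are affinely independent, so the two sublattice distributions must average to $p$. Hence

$$\psi^0(y)=\max_{\phi,\chi}\,[a\phi+b\chi-I],\qquad I=I_{1-2\delta}(\phi)+I_\delta\Big(\frac{\phi+\chi}2\Big)+I_\delta\Big(\frac{\phi-\chi}2\Big),$$

where, for $|x|\le p_i$,

$$I_{p_i}(x)=\frac12\sum_\pm(p_i\pm x)\ln\Big(1\pm\frac x{p_i}\Big)=\sum_{l\ge1}\frac{x^{2l}}{2l(2l-1)p_i^{2l-1}} .$$

All terms are nonnegative. Away from zero, $I$ strictly exceeds its quadratic part $\phi^2/2C_D^0+\chi^2/2C_S^0$. Taking the maximum proves (G).

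The quartic part of $I$ is

$$I_4=\frac1{12}\left[\frac{\phi^4}{(1-\nu)^3}+\frac{\phi^4+6\phi^2\chi^2+\chi^4}{\nu^3}\right],$$

and that of $\psi^0$ is $-I_4(C_D^0a,C_S^0b)$. This gives $\lambda_{\rm c}$, which crosses 1 with nonzero slope at $\delta=1/3$ and nowhere else.

In either ensemble, Lemmas 1 and 2 transfer these conclusions to small $T$ and $t/T$. Compactness makes them uniform in $\rho$. Since $\lambda$ converges together with its derivative, its crossing of 1 persists and is unique. Section C then gives the table. ∎

## E. Unit filling: proof of Theorem 3

**Part (a).** At $V=t=0$, the components are independent. With $q=e^{-\beta}$, the variable $j=n_+-1$ has weights

$$W_j=v^jq^{j(j-1)/2},\qquad j\ge-1 .$$

Unit filling means

$$1=v^2/q+2v^3+3v^4q^2+\cdots.\tag{S6}$$

Take $0.078\le q\le0.081$, so that $0.39<T<0.40$. The right side of (S6) increases with $v$, and substitution gives $0.273<v<0.279$.

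Put $Z_l=\sum j^lW_j$. The fourth cumulant of $j$ satisfies $Z_0^2\kappa_4=Z_0Z_4-3Z_2^2$. Terms with $j\ge4$ contribute less than $10^{-6}$ to these three sums, and the remaining terms give:

| $q$ | $v$ | $Z_0$ | $Z_2$ | $Z_4$ | $Z_0^2\kappa_4$ |
|---|---|---|---|---|---|
| 0.078 | 0.27350 | 1.56454 | 0.58212 | 0.65283 | $>0.004$ |
| 0.081 | 0.27838 | 1.57564 | 0.59456 | 0.67071 | $<-0.003$ |

So $\kappa_4$ changes sign in this interval. We now prove (G) wherever $\kappa_4\le0$ in the interval.

Let $\Delta$ be the difference of two independent copies of $j$, and put $C=\mathbb E\Delta^2=2Z_2/Z_0$. Throughout the interval,

$$0.2846<W_{-1}<0.2917,\qquad0.00581<W_2<0.00631,\qquad W_3<1.16\times10^{-5}.$$

These give $Z_0^2>2.444$ and $0.74<C<0.77$. For the lower bound on $C$, note that adding weight at $j\ne0$ increases $Z_2/Z_0$.

For $d\ge1$, let $P_d=\mathrm{Prob}(|\Delta|=d)=2Z_0^{-2}\sum_jW_jW_{j+d}$. Since $W_{j+1}/W_j=vq^j$, we have $P_{d+1}\le vq^{d-1}P_d$. Using also $W_{-1}W_1=q$ and $W_{-1}W_2=vq^2$, we obtain

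$$P_1<0.47,\qquad P_2<0.072,\qquad P_3<0.00151,\qquad P_4<2.8\times10^{-6}.$$

Define $R_l=\mathbb E\Delta^{2l}/[(2l-1)!!\,C^l]$. Then $R_1=1$, and $R_2\le1$ because $\kappa_4\le0$. We show that $R_l<1$ for all $l\ge3$.

*The case $l=3$.* Use $\Delta^6=5\Delta^4-4\Delta^2+\Delta^2(\Delta^2-1)(\Delta^2-4)$. The last term has mean $360P_3+2880P_4+\cdots<0.56$. Hence

$$15C^3-\mathbb E\Delta^6>C(15C^2-15C+4)-0.56>0.82-0.56>0 .$$

*The case $l=4$.* We have $\mathbb E\Delta^8<0.47+18.44+9.91+0.19<29.1$, whereas $105C^4>31.4$.

*The case $l\ge5$.* Consider $d^{2l}/[(2l-1)!!\,0.74^l]$. For $d=1,2$ it is largest at $l=5$, and for $d=3$ at $l=6$. These values of $d$ contribute at most $0.003$, $0.352$ and $0.471$ to $R_l$.

For $d\ge4$, the inequality $(2l-1)!!\ge(2l/e)^l$ bounds the same ratio by $e^{d^2/1.48}$. The first term of $\sum_{d\ge4}P_de^{d^2/1.48}$ is below $0.139$, and successive ratios are below $0.07$. The sum is therefore below $0.15$, and $R_l<0.98$.

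It follows that $\mathbb Ee^{h\Delta}<e^{Ch^2/2}$ for $h\ne0$. Since

$$\psi^0=\tfrac12\sum_\pm\ln\mathbb Ee^{(a\pm b)\Delta},\qquad C_D^0=C_S^0=C,$$

condition (G) holds. The choice $\gamma=1$ is admissible in Lemma 2, because $1/(2C)<1<\beta/2$.

The coefficients are $u_\phi=u_\chi=-2\kappa_4$ and $u_{\phi\chi}=-6\kappa_4$. At $q=0.081$, the quartic form is thus positive with $\lambda=3$. Sections B and C give the bicritical assertion.

For small $V$ and $t$, the analytic function $u_\chi(T)$ is still negative at the lower end of the interval and positive at the upper end. It changes sign in that direction at some $T_S$. As $V,t\to0$, this temperature approaches the zero set of $\kappa_4$.

At such a zero, (G) holds and $2\kappa_6=15C^3(R_3-1)<0$. Lemma 2 therefore confines all minimizers to a small ball, for $T$ near $T_S$ and $U_S$ up to slightly above $U_S^*$. Also $T/2C>0.253$, so $r_\phi$ is negative and bounded away from zero for $U_D\le1/4$. Hence $\partial_A\Omega>0$ in the ball, and minimizers have $A=0$. There,

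$$\Omega=-\frac{r_\chi}2B+\frac{u_\chi}{24}B^2+\frac{u_6}{720}B^3+O(B^4),\qquad u_6>0,\tag{S7}$$

since $u_6$ is close to $-2\kappa_6$. For $u_\chi\ge0$, this is convex in $B$ and the transition is continuous. For small negative $u_\chi$, the minimum jumps to $B\simeq15|u_\chi|/u_6$. The CDW argument is identical.

**Part (b).** At $V=1$, the energy depends only on $N$. Given $N$, the spin is uniform on $\{-N,-N+2,\dots,N\}$, so $\mathbb E[S^2|N]=N(N+2)/3$. With $j=N-2\rho$ and $h=2\rho+1$,

$$u_{\phi\chi}=-3\operatorname{Cov}(j^2,S^2)=-\operatorname{Var}(j^2)-2h\,\mathbb Ej^3 .$$

For some real $s$, the probabilities of $j$ are $\pi_j\propto(h+j)e^{-\beta j^2/2+sj}$ for $j>-h$, and zero otherwise. Thus

$$\frac1j\ln\frac{\pi_j}{\pi_{-j}}=2s+\frac1j\ln\frac{h+j}{h-j}$$

increases for $0<j<h$, and $\pi_j>\pi_{-j}=0$ for $j\ge h$. So $\pi_j-\pi_{-j}$ changes sign at most once, from negative to positive, at some $j_0$. Since $\mathbb Ej=0$,

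$$\mathbb Ej^3=\sum_{j>0}j(j^2-j_0^2)(\pi_j-\pi_{-j})\ge0 .$$

Hence $u_{\phi\chi}<0$. By Lemma 1, this persists for nearby $(V,t)$.

It follows that $\Omega(A,B)<\Omega(A,0)+\Omega(0,B)$ for small $A,B>0$. The minimum of $\Omega$ is nonpositive, so small pure CDW and pure SDW states cannot both attain it. No first-order SDW–CDW line can therefore end with vanishing jumps. ∎

## F. Critical fluctuations: proof of Theorem 4

We first work under $\mathbb P_{\rm st}$. By Lemma 2, the region outside a small ball is exponentially negligible. Inside the ball, $\Omega\ge c|y|^4$ at a regular point. Rescale $y$ by $L^{-1/4}$. Lemma 1 and dominated convergence then give Eq. (6), since $(a,b)=(\phi/C_D,\chi/C_S)$ at $P^*$.

At the tricritical point, $\Omega\ge c(a^2+b^6)$ in the ball. Rescale $a$ by $L^{-1/2}$ and $b$ by $L^{-1/6}$. The mixed terms vanish in the limit, and (S7) gives the sextic law.

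It remains to show that the factor $e^X$ leaves these laws unchanged. By (S3), $\mathbb E_y|\xi(\tau)-\xi(\tau')|^2\le\mathrm{const}\,|\tau-\tau'|$, uniformly in $L$ and small $y$. Since $\xi$ has zero time average, $\mathbb E_y|\xi|^2$ is also bounded. Riemann sums therefore approximate $X$ uniformly in mean. Lemma 1 then implies, for every $R$ and every sequence $y_L\to0$,

$$\mathbb E_{y_L}e^{\min(X,R)}-\mathbb E_{y=0}\,e^{\min(X,R)}\to0 .$$

The truncation error is uniformly small, because Section A gives

$$\mathbb E_{\rm st}[e^X;X>R]=(Z/Z_{\rm st})\,\mathbb P(X>R)\le\mathrm{const}/R .$$

Under $\mathbb P_{\rm st}$, we have $y\to0$ in probability. Let $L\to\infty$ and then $R\to\infty$. For any uniformly bounded functions $f_L$,

$$\mathbb Ef_L(y)=\frac{\mathbb E_{\rm st}[f_L(y)e^X]}{\mathbb E_{\rm st}e^X}=\mathbb E_{\rm st}f_L(y)+o(1).$$

The limit laws thus hold under $\mathbb P$. Equation (S4) transfers them to the measured order parameters.

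The exponent $1/2$ was obtained in Section C. At $u_\chi=0$, Eq. (S7) gives $b^4\simeq120\,r_\chi/u_6$ and $\min\Omega\propto-r_\chi^{3/2}$, which are the remaining claims. ∎

## References

[1] R. Landig et al., Nature **532**, 476 (2016).
[2] M. Landini et al., Phys. Rev. Lett. **120**, 223602 (2018).
[3] A. Morales et al., Nat. Mater. **17**, 686 (2018).
[4] Z. Wu, Y. Chen, and H. Zhai, Sci. Bull. **63**, 542 (2018).
[5] L. He and S. Yi, arXiv:2012.11894.
[6] L. He and S. Yi, arXiv:2002.08861.
[7] L. Carl, R. Rosa-Medina, S. D. Huber, T. Esslinger, N. Dogra, and T. Dubcek, arXiv:2210.11313.
[8] M. Prodius, M. Łącki, and J. Zakrzewski, arXiv:2604.14771.
[9] W.-W. Wang, J. Yang, B. Capogrosso-Sansone, J.-P. Lv, and C. Zhang, arXiv:2603.07121.
[10] *Anomalous thermodynamics of lattice Bose gases in optical cavities*, arXiv:2003.08057.
[11] N. N. Bogolubov, Jr., Physica **32**, 933 (1966).
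[12] J. Román-Roche, V. Herráiz-López, and D. Zueco, arXiv:2305.10482.
[13] K.-S. Liu and M. E. Fisher, J. Low Temp. Phys. **10**, 655 (1973).
[14] J. R. Banavar, G. S. Grest, and D. Jasnow, Phys. Rev. Lett. **45**, 1424 (1980).
[15] R. S. Ellis and C. M. Newman, Z. Wahrsch. Verw. Gebiete **44**, 117 (1978).
[16] E. Brézin and J. Zinn-Justin, Nucl. Phys. B **257**, 867 (1985).
[17] M. E. Fisher, Phys. Rev. **176**, 257 (1968).
[18] H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969).
[19] D. Ueltschi, J. Stat. Phys. **95**, 693 (1999).
[20] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
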